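# The alternation hierarchy of plane-walking automata is strict

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hellouin de Menibus and Perrotin introduced classes $\Delta_n,\Sigma_n,\Pi_n$ of two-dimensional subshifts defined by alternating plane-walking automata. They proved that $\Sigma_1$ and $\Pi_1$ are incomparable, conjectured that the hierarchy is strict, and asked whether $\Delta_n=\Sigma_n\cap\Pi_n$. We prove that $\Sigma_n$ and $\Pi_n$ are incomparable for every $n$, which establishes the conjecture. We answer the question negatively for every $n$, and show that unbounded alternation is stronger than the whole hierarchy.

## 1. Previous work and new results

Salo and Törmä [ST] introduced deterministic plane-walking automata. Hellouin de Menibus and Perrotin [HP] added alternation, and defined the classes $\Delta_n,\Sigma_n,\Pi_n$ and the class $\mathrm{Alt}$ given by unrestricted alternation. They proved that $\Sigma_1$ and $\Pi_1$ are incomparable and that $\mathrm{Alt}$ is strictly contained in the class of sofic subshifts. To my knowledge these are the best known separations. They leave open even the possibility that $\Delta_2=\mathrm{Alt}$.

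**Theorem 1.** For every $n\ge1$:

- **(a)** $\Sigma_n\not\subseteq\Pi_n$ and $\Pi_n\not\subseteq\Sigma_n$;
- **(b)** $\Delta_n\subsetneq\Sigma_n\cap\Pi_n$;
- **(c)** $\Sigma_n\cup\Pi_n\subsetneq\Delta_{n+1}$.

Moreover, **(d)** $\bigcup_n\Sigma_n\subsetneq\mathrm{Alt}$.

The case $n=1$ of (a) is the main theorem of [HP]. Part (c) proves their conjecture for all combinations of $\Delta$, $\Sigma$ and $\Pi$. Part (b) answers their second open question.

**Theorem 2.** Let $n\ge2$. A subshift is in $\Pi_{n+1}$ if and only if it is a finite intersection of $\Sigma_n$ subshifts. There are two $\Sigma_n$ subshifts whose intersection is not even in $\Sigma_{n+1}$.

**Related results.** Kari and Moore [KM] proved separations for four-way automata on finite pictures. Strict alternation hierarchies, with non-closure under intersection, are known for sublogarithmic space [BGR, G1, LR] and for the state complexity of two-way word automata [G2]. Our proof of $\Sigma_n\not\subseteq\Pi_n$ is in the spirit of those works. It combines the classical counting of crossing behaviours [Sh] with Sipser's alternating formulas [Si].

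The opposite direction meets an obstacle absent from those models. A plane-walking automaton is started at every cell, so it has a free universal quantifier. Theorem 2 shows how powerful this quantifier is. If one also quantified over a finite set of initial states, as [ST] do, then $\Sigma_n$ would become equal to $\Pi_{n+1}$ for $n\ge2$. The hierarchy would still be infinite, by Theorem 1, but $\Pi_n$ would be contained in $\Sigma_n$.

A proof of $\Pi_n\not\subseteq\Sigma_n$ must therefore use the fact that each cell launches only one computation. For $n\ge3$ we construct tori that have more independent constraints than cells (Section 4). For $n=2$ we refine and combine the two geometric pumping arguments of [HP] (Section 5). All proofs are self-contained.

## 2. The model

An *automaton* has a finite set $Q$ of states and an initial state $q_0$. Each state is owned by Eve (existential) or Adam (universal). For each state $q$ and letter $a$ there is a set of moves
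$$\delta(q,a)\subseteq Q\times\{0,\pm e_1,\pm e_2\}.$$

A configuration $x$ determines a game on the *positions* $(p,q)\in\mathbb Z^2\times Q$. The owner of $q$ chooses $(q',d)\in\delta(q,x_p)$, and play moves to $(p+d,q')$. A position without moves is a *dead end*. Adam wins if a dead end is reached, and Eve wins infinite plays. Every position is won by exactly one player. To "accept" means to enter a stationary loop.

The positions $(p,q_0)$ are the *starts*. The subshift $L(A)$ consists of the configurations in which Eve wins from every start.

In [HP], states are labelled by letters, and the letter is tested after the move. To translate into their model, store the current letter in the state. To translate back, inspect the neighbouring cells before moving. Neither translation adds an alternation.

A *$\Sigma_n$ automaton* has its states divided into *levels* $n,n-1,\dots,1$, some possibly empty, and no move increases the level. Eve owns levels $n,n-2,\dots$ and Adam owns the others. In a *$\Pi_n$ automaton* the owners are exchanged.

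The class $\Delta_1$ is defined by deterministic automata. In a $\Delta_{n+1}$ automaton, the letter of the starting cell selects a $\Sigma_n$ or a $\Pi_n$ automaton to be run. Clearly
$$\Delta_n\subseteq\Sigma_n\cap\Pi_n,\qquad \Sigma_n\cup\Pi_n\subseteq\Delta_{n+1}.$$

**Lemma 3.** Every $\Delta_{n+1}$ subshift is the intersection of a $\Sigma_n$ subshift and a $\Pi_n$ subshift.

*Proof.* The first automaton runs the selected automaton if it is of type $\Sigma_n$, and accepts otherwise. The second does the same for type $\Pi_n$. ∎

The proof also works if an arbitrary deterministic computation makes the selection. Hence our results do not depend on whether deterministic states are counted in the definition of $\Delta_{n+1}$.

In lower bounds we assume two normal forms.

- **(N1)** The initial state is on the top level, and the level changes only during stationary moves. This is achieved by inserting intermediate states.
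- **(N2)** For a $\Pi_n$ automaton, all starts have the same winner. This is achieved by letting Adam first walk to any cell he likes.

A *$\Sigma_n$ predicate* is a property of $(x,p)$ of the form "Eve wins from $(p,q_0)$" for a $\Sigma_n$ automaton. We define $\Pi_n$ predicates likewise, without imposing (N2). The $\Sigma_n$ predicates are closed under $\vee$, and the $\Pi_n$ predicates under $\wedge$. Predicates of either kind are both $\Sigma_{n+1}$ and $\Pi_{n+1}$.

**Proposition 4.** For $n\ge2$, the class $\Pi_{n+1}$ consists of the finite intersections of $\Sigma_n$ subshifts.

*Proof.* A finite conjunction of $\Sigma_n$ predicates is $\Pi_{n+1}$.

Conversely, let $A$ be a $\Pi_{n+1}$ automaton. Call a position *exposed* if it is reached from some start by a path whose earlier positions all have level $n+1$. Then $x\in L(A)$ if and only if no exposed position of level $n+1$ is a dead end and Eve wins from every exposed position of lower level.

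For a fixed $q$, the predicate "$(p,q)$ is not exposed" is $\Pi_1$. Adam guesses the path backwards, loses if a guessed move turns out to be illegal, and wins on reaching a start.

If $q$ has level $n+1$, take the disjunction of this predicate with "$(p,q)$ is not a dead end". Otherwise take its disjunction with "Eve wins from $(p,q)$". Since $n\ge2$, the result is a $\Sigma_n$ predicate. These predicates define $|Q|$ subshifts whose intersection is $L(A)$. ∎

## 3. Subshifts for the higher levels

We use one finite alphabet with two layers. One layer encodes lookup tables, and the other encodes a game.

### Tables

In the table layer, a letter has a digit bit, a value bit, and four flags: left, right, bottom and top.

An *$h$-table*, for $h\ge1$, is a rectangle of height $h$ and width $2^h+1$ such that:

- the flags of each cell say exactly which sides of the rectangle it touches;
- the digits of the last $2^h$ columns spell $0,1,\dots,2^h-1$ in binary, in this order.

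The digits of the first column spell the *key* $\kappa$. The value bits at the bottom of the other columns define a function $f:\{0,\dots,2^h-1\}\to\{0,1\}$. The *value* of the table is $f(\kappa)$.

Let $\mathrm{val}(p)$ be false if $p$ is the lower left corner of a table of value $0$, and true otherwise.

**Lemma 5.** The predicate $\mathrm{val}$ is both $\Sigma_2$ and $\Pi_2$.

*Proof.* First test deterministically whether $p$ is the lower left corner of a table. Scan the columns from left to right, each up to its first top flag, and stop after the first column with a right flag. During the scan, check that the flags are consistent within each column and between adjacent columns. Then check that the second column is all zeros, that the last is all ones, and, using a carry bit, that each column after the second is the successor of the previous one.

If a defect is found, accept. If the scan never ends, Eve also wins. Both outcomes are correct. Otherwise we have a finite table, in which the key occurs exactly once among the last $2^h$ columns.

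For $\Sigma_2$, Eve chooses one of these columns with value bit $1$, and Adam chooses a row. The automaton walks left along that row and checks that the digit agrees with the key. For $\Pi_2$, Adam chooses a column with value bit $0$, and Eve must choose a row where it differs from the key. A player with no column to choose loses. ∎

### The game layer

Each cell $p$ contains five *vertices* $\alpha_p,\beta_p,\gamma_p,\xi_p,\eta_p$. For each vertex, the letter specifies a type ($\vee$, $\wedge$ or *query*) and a set of successors among the vertices of $p$ and its four neighbours. The letter also says whether $p$ is *active*.

Consider the following game on the vertices. Eve chooses the successor at $\vee$-vertices, and Adam at $\wedge$-vertices. At a query vertex of cell $p$, play stops, and Eve wins if and only if $\mathrm{val}(p)$ holds. She loses at any other vertex without successors, and she wins infinite plays.

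A *choice vertex* is a non-query vertex with at least two successors. In the game *truncated at $d$*, Eve wins as soon as the sequence of types of the choice vertices visited leaves the language $\vee^*\wedge^*\vee^*\cdots$ with $d$ factors. For $d=0$ she wins at the first choice vertex. For $d=\infty$ there is no truncation.

Write $[w]_d$ for the statement that Eve wins the game truncated at $d$ from the vertex $w$.

**Lemma 6.** Let $\zeta$ be one of the five vertex names. For $1\le d<\infty$, the predicate $[\zeta_p]_d$ is $\Sigma_{d+1}$. The predicate $[\zeta_p]_0$ is both $\Sigma_2$ and $\Pi_2$.

*Proof.* Simulate the game, using level $d+2-j$ during the $j$-th factor. At a query, use the version of Lemma 5 that begins with the current player. This needs only one further level. For $d=0$, the simulation is deterministic until it reaches a query. ∎

Define the subshifts
$$Y_d=\{x:\ [\alpha_p]_d\text{ holds at every active }p\},$$
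$$X_{d,e}=\{x:\ [\alpha_p]_d\vee([\beta_p]_e\wedge[\gamma_p]_e)\text{ holds at every active }p\}.$$

**Proposition 7.**

1. $Y_\infty\in\mathrm{Alt}$, and $Y_{n-1}\in\Sigma_n$ for $n\ge2$.
2. For $n\ge3$, the subshift $X_{n-2,n-2}$ is an intersection of two $\Sigma_{n-1}$ subshifts. In particular it lies in $\Pi_n$.
3. For $n\ge2$, we have $X_{n-1,n-2}\in\Sigma_{n+1}\cap\Pi_{n+1}$.

*Proof.* Part 1 follows from the simulation above. Part 2 follows from Lemma 6 and the identity
$$\alpha\vee(\beta\wedge\gamma)=(\alpha\vee\beta)\wedge(\alpha\vee\gamma).$$
In part 3, the predicate $[\alpha_p]_{n-1}$ is $\Sigma_n$, while $[\beta_p]_{n-2}$ and $[\gamma_p]_{n-2}$ are both $\Sigma_n$ and $\Pi_n$. So the left side of the identity is $\Sigma_{n+1}$ and the right side is $\Pi_{n+1}$. ∎

## 4. Lower bounds on tori

Fix $n\ge2$, a $\Sigma_n$ automaton $A$ and a $\Pi_n$ automaton $B$, with $s$ states in total. When only one of them is needed, the other is arbitrary. Let $m$ be large, and put
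$$N=2ms,\qquad K=m^2,\qquad h=\lceil 2\log_2(N+1)\rceil .$$
Then $h,n<m$ and $N^2+2N<2^h=O(m^2)$. Implied constants depend only on $n$ and $s$.

All configurations in this section are doubly periodic, with vertical period $m$. We view them, and the games of $A$ and $B$, on a torus with rows $0,\dots,m-1$. Passing to this quotient does not change the winner of any position.

An *interval* is a proper set of consecutive columns. Its *entries* are the positions in its first and last columns. Its *ports* are the positions in the columns immediately outside it. Counting both automata, an interval has at most $N$ entries and at most $N$ ports.

### 4.1 Drawing formulas

A *formula of height $d$*, where $0\le d<n$, is a complete $K$-ary tree of height $d$ whose gates alternate between $\vee$ and $\wedge$. If $d\ge1$, the root is $\vee$. We draw it as follows.

Each leaf, in left-to-right order, receives $2^h+1$ consecutive columns. These contain an $h$-table in rows $0,\dots,h-1$. The $\eta$-vertex at the lower left corner of the table is a query.

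For a node $g$, let $J_g$ be the interval occupied by the leaves below it. Suppose $g$ has height $j\ge1$. Take the $\eta$-vertices of row $j$, from the first column of $J_g$ to the first column of the last child of $g$. Give them the type of $g$, and link them from left to right. Each one lying in the first column of a child also points to the $\eta$-vertex directly below it.

The *root vertex* $w$ is the $\eta$-vertex in row $d$ of the first column. For every $d'\ge d$, the statement $[w]_{d'}$ is the value of the formula on the values of its tables.

Our tori will contain one or more formulas and some additional columns. Unspecified cells are inactive, and all other unspecified data are fixed arbitrarily.

### 4.2 Hiding the leaf values

The *slot* of a leaf is the interval formed by its last $2^h$ columns. The *profile* of a slot records the following facts about paths of constant level, for both automata:

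- for each entry and each port, whether a path leads from the entry to the port, staying in the slot until its last step;
- for each entry, whether a path inside the slot leads from it to a dead end;
- for each entry, whether an infinite path inside the slot begins there.

The profile depends only on the letters in the slot, and it has at most $2^{N^2+2N}$ possible values.

Fix the game layer of the whole torus. Each slot can hold $2^{2^h}$ functions $f$, so two distinct functions give the same profile. Choose a key on which they differ, and fix that key, which lies outside the slot.

Each slot now has two fillings with **equal profiles**, giving the table values $0$ and $1$. From now on we use only these fillings. A configuration is thus specified by one bit per leaf.

Consider either automaton. Let $\sigma$ be a position of level $k$, owned by player $P$. A *witness* for $\sigma$ is a path from $\sigma$ of one of the following kinds:

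- a path on level $k$, followed by one move to a lower-level position won by $P$;
- if $P$ is Adam, a path on level $k$ to a dead end;
- if $P$ is Eve, an infinite path on level $k$.

Only $P$ moves on level $k$. Hence $P$ wins from $\sigma$ if and only if $\sigma$ has a witness.

A finite witness *ends in* an interval $J$ if its last position is in $J$. An infinite witness ends in $J$ if it eventually stays in $J$. A witness cannot end in two disjoint intervals.

**Lemma 8 (rerouting).** Let $x,x'$ differ only in one slot, contained in an interval $J$. Let $P$ own level $k$. Suppose that every position outside $J$ of level less than $k$ that is won by $P$ in $x$ is also won by $P$ in $x'$.

Let $\sigma$ be a position of level $k$ outside $J$, with a witness in $x$ that does not end in $J$. Then $\sigma$ has a witness in $x'$. The new witness ends in a given interval disjoint from $J$ only if the old one does.

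*Proof.* Each maximal visit of the witness to the slot is finite and begins at an entry. By (N1), it is followed by a port of level $k$. Since the profiles agree, we can replace it by a visit in $x'$ with the same entry and port.

Nothing changes outside the slot, so an infinite witness remains infinite. A finite witness keeps its last position, which is outside $J$. That position is still a dead end or, by hypothesis, is still won by $P$. The last assertion holds because only visits to the slot were changed. ∎

Write $x\le_k^J x'$ if every position outside $J$ of level at most $k$ that Eve wins in $x$ is also won by her in $x'$. Equivalently, every such position that Adam wins in $x'$ is won by him in $x$.

### 4.3 Making a true formula false

For each node $g$ we define a random pair $(u_g^1,u_g^0)$ of assignments to the leaves below $g$. For a leaf, the pair is $(1,0)$. For a gate, sample the pairs of its children independently, and independently choose a uniformly random child $\tau$.

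- If $g$ is $\vee$, then $u_g^0$ gives every child $t$ the assignment $u_t^0$. To obtain $u_g^1$, replace $u_\tau^0$ by $u_\tau^1$.
- If $g$ is $\wedge$, then $u_g^1$ gives every child $t$ the assignment $u_t^1$. To obtain $u_g^0$, replace $u_\tau^1$ by $u_\tau^0$.

The two assignments differ at exactly one leaf, and $u_g^i$ gives $g$ the value $i$.

**Lemma 9.** Consider either automaton, a level $k$, and a node $g$ of height at least $k-1$. If $k\ge2$, assume that $g$ is $\vee$ when Adam owns level $k$, and $\wedge$ when Eve owns it. Fix the bits outside $J_g$ arbitrarily, and let $x^i$ be the configuration that uses $u_g^i$ in $J_g$. Then
$$\Pr\bigl[x^1\le_k^{J_g}x^0\bigr]\ \ge\ 1-(k-1)N/K .$$

*Proof.* We use induction on $k$. Let $P$ own level $k$.

Suppose $k=1$. The two configurations differ in one slot $I$. Take a level-1 position outside $I$ that has a witness in one of them. If the witness does not end in $I$, Lemma 8 with $J=I$ gives a witness in the other configuration. Otherwise, after entering $I$ for the last time, it reaches a dead end or stays forever. The profile supplies a continuation of the same kind in the other configuration, and the earlier visits are replaced as in Lemma 8. So all level-1 positions outside $I$ have the same winner in both configurations.

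Now suppose $k\ge2$. Put $(x,x')=(x^0,x^1)$ if $P$ is Adam, and $(x,x')=(x^1,x^0)$ if $P$ is Eve. By the assumption on the type of $g$, **the configuration $x$ is independent of $\tau$**. We must show that the wins of $P$ outside $J_g$, on levels at most $k$, survive the change from $x$ to $x'$. Consider two events.

**(E1)** $x^1\le_{k-1}^{J_\tau}x^0$.

Condition on $\tau$ and on the pairs of all the other children. This fixes the bits outside $J_\tau$. The induction hypothesis, applied to $\tau$, shows that (E1) fails with probability at most $(k-2)N/K$.

For the second event, fix one witness for each level-$k$ port of $J_g$ won by $P$ in $x$, by a rule that depends only on $x$.

**(E2)** None of these witnesses ends in $J_\tau$.

There are at most $N$ witnesses, and each ends in the interval of at most one child. Since $\tau$ is independent of $x$, the event (E2) fails with probability at most $N/K$.

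Assume both events hold. Event (E1) handles the levels below $k$. By Lemma 8 with $J=J_\tau$, every level-$k$ port of $J_g$ won by $P$ in $x$ is won by $P$ in $x'$.

Finally, take any level-$k$ position outside $J_g$ with a witness in $x$. If the witness avoids $J_g$, Lemma 8 applies again. Otherwise, before first entering $J_g$, it reaches a level-$k$ port won by $P$ in $x$. The path to that port still exists in $x'$, and $P$ still wins from the port. ∎

**Proposition 10.** For $n\ge2$ and $n-1\le d\le\infty$, we have $Y_d\notin\Pi_n$.

*Proof.* Suppose $L(B)=Y_d$. Take a torus consisting of one formula of height $n-1$, with root $g$, and one extra column. Make the cell of the root vertex active, and let its $\alpha$-vertex be a $\vee$-vertex pointing only to the root vertex.

Since $N/K\to0$, for large $m$ Lemma 9 gives $x^1\in Y_d$ and $x^0\notin Y_d$ with $x^1\le_n^{J_g}x^0$. Eve wins from a start in the extra column in $x^1$, and hence also in $x^0$. By (N2), $x^0\in L(B)$, a contradiction. ∎

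### 4.4 More constraints than cells

**Proposition 11.**

1. For $n\ge3$, we have $X_{n-2,n-2}\notin\Sigma_n$.
2. For $n\ge2$, the subshift $X_{n-1,n-2}$ is not the intersection of a $\Sigma_n$ subshift and a $\Pi_n$ subshift.

*Proof.* Put $d=n-2$ in case 1 and $d=n-1$ in case 2, so that $d\ge1$. Let $X=X_{d,n-2}$. Suppose that $X=L(A)$ in case 1, or that $X=L(A)\cap L(B)$ in case 2.

**The torus.** Put $c=2n+2$ and $\ell=\binom mc$. The torus begins with a *clause block* of $\ell$ columns, one for each $c$-element set $S$ of rows. Its cells are exactly the active cells.

The block is followed by $3m$ formulas $F_{\zeta,i}$, where $\zeta\in\{\xi,\beta,\gamma\}$ and $0\le i<m$. Each is preceded by a *header column*. The formulas $F_{\xi,i}$ have height $d$, and the others have height $n-2$. Write $J_F$ for the interval of a formula $F$.

We add the following connections, using vertices of type $\vee$.

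- For each $(\zeta,i)$, the $\zeta$-vertices of row $i$ form a path to the right, from the first column of the block to the header of $F_{\zeta,i}$. This path continues through the $\alpha$-vertices of that header to the root vertex of $F_{\zeta,i}$.
- In column $S$ of the block, the $\alpha$-vertices lead down to row $0$, and then to the $\eta$-vertex of that cell. The $\eta$-vertices of the column lead up to row $m-1$. In each row $j\in S$, the $\eta$-vertex also points to the $\xi$-vertex of its cell.

The condition defining $X$, at row $i$ of column $S$, is therefore
$$\bigvee_{j\in S}F_{\xi,j}\ \vee\ (F_{\beta,i}\wedge F_{\gamma,i}).$$

Call the sets
$$\{F_{\xi,j}:j\in S\}\cup\{F_{\zeta,i}\},\qquad |S|=c,\quad \zeta\in\{\beta,\gamma\},\quad 0\le i<m,$$
*clauses*. There are $2m\ell$ distinct clauses, all of size $c+1$.

The block has $m\ell$ cells. The rest of the torus has $O(mK^{n-1}2^h)=O(m^{2n+1})=o(\ell)$ columns, and hence $o(m\ell)$ cells.

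**Good clauses.** Sample the pairs $(u_F^1,u_F^0)$ independently for all the formulas. For a set $D$ of formulas, let $x_D$ use $u_F^0$ for $F\in D$ and $u_F^1$ for $F\notin D$. Then $x_D\in X$ if and only if $D$ contains no clause. In particular, for every clause $C$,
$$x_C\notin X,\qquad x_D\in X\ \text{ for all }D\subsetneq C .$$

Call a clause $C$ *good* if the following hold.

- **(G1)** For $A$, we have $x_D\le_{n-1}^{J_F}x_{D\cup\{F\}}$ whenever $F\in C$ and $D\subseteq C\setminus\{F\}$.
- **(G2)** In case 2 only: for $B$, we have $x_{C\setminus\{F\}}\le_n^{J_F}x_C$ for each $F=F_{\xi,j}\in C$.

Adam owns level $n-1$ of $A$ and level $n$ of $B$. So Lemma 9 applies to each of these relations, after conditioning on the pairs of the formulas other than $F$. The number of relations for one clause is bounded independently of $m$. Hence each clause is good with probability $1-O(1/m)$. For large $m$, we can fix the pairs so that at least $\tfrac32m\ell$ clauses are good.

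If $C$ is good, then $A$ rejects $x_C$. This is immediate in case 1. In case 2, $B$ accepts $x_C$ by (G2) and (N2), so $A$ must reject it. *Charge* $C$ to a start $\sigma$ of $A$ from which Eve loses in $x_C$.

**A start is charged at most twice.** For each start $\sigma$ of $A$ and each $D$ with $x_D\in X$, fix a witness $\pi(\sigma,D)$ for $\sigma$ in $x_D$.

Let $C$ be charged to $\sigma$. Put $D_0=\{F\}$ if $\sigma$ lies in $J_F$ for some $F\in C$, and put $D_0=\varnothing$ otherwise. We claim that $(\sigma,D_0)$ determines $C$.

Let $D_0\subseteq D\subsetneq C$. Suppose that $\pi(\sigma,D)$ ends in none of the intervals $J_F$ with $F\in C\setminus D$. The start $\sigma$ lies outside all these intervals. Add the elements of $C\setminus D$ to $D$ one at a time. At each step, (G1) and Lemma 8 give a new witness, which ends in none of the remaining intervals. We finally obtain a witness for $\sigma$ in $x_C$, which is impossible.

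So $\pi(\sigma,D)$ ends in $J_F$ for some $F\in C\setminus D$. The intervals of the formulas are disjoint, so this $F$ is determined by $(\sigma,D)$ alone. Starting from $D_0$, repeatedly add this formula until the set has $c+1$ elements. The result is $C$, which proves the claim.

For a start in the clause block, $D_0=\varnothing$, so the start is charged at most once. Any other start has at most two possible sets $D_0$. The number of good clauses is therefore at most $m\ell+o(m\ell)$. For large $m$ this is less than $\tfrac32m\ell$, a contradiction. ∎

## 5. The lowest levels

We now use the alphabet $\{0,a,\bar a,b,\bar b\}$, where $0$ is called *blank*. Distances are measured in the maximum norm.

An occurrence of $a$ is *free* if some infinite path from it, with steps $(1,-1),(1,0),(1,1)$, avoids $\bar a$. An occurrence of $b$ is free if some infinite path from it, with steps $(-1,1),(0,1),(1,1)$, avoids $\bar b$. Both properties are $\Sigma_1$ predicates. Let $Z_a$ be the subshift in which every $a$ is free, and define $Z_b$ likewise.

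Consider automata with at most $s$ states, and put $r=4s+1$. The *$a$-trap* has an $a$ at the origin and a wall of letters $\bar a$ at the cells $(r,j)$ with $|j|\le r$. Its $a$ is not free. Its *corridor* consists of the columns $1,\dots,4s$. The *$b$-trap* is the transposed pattern with letters $b,\bar b$, and its corridor consists of rows.

### 5.1 Adam's paths survive the opening of a trap

The first lemma is a periodic version of the cone labyrinth argument of [HP].

Let $x$ have finitely many non-blank cells, and suppose that its letters $a,\bar a$ form exactly one $a$-trap. Let $I$ be a set of $s+1$ consecutive blank columns in the corridor.

For large $T$, form $x^{(T)}$ as follows. Repeat the non-blank part of $x$ vertically with period $T$, and then insert $M=T\cdot s!$ blank columns into $I$. Let $\iota$ be the identity to the left of $I$, and the translation by $(M,0)$ to the right of $I$. For any fixed cell $p$ outside $I$, we have $x^{(T)}_{\iota p}=x_p$ once $T$ is large.

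**Lemma 12.** For large $T$, we have $x^{(T)}\in Z_a$. Suppose that a path in $x$ leads from $(p,q)$, with $p$ outside $I$, to a dead end. Then, for all large $T$, a path in $x^{(T)}$ using only the same states leads from $(\iota p,q)$ to a dead end.

*Proof.* If $T>2r+1$, the wall column has a gap in every period. Its distance from the letters $a$ exceeds $T$, so every $a$ can reach a gap and then continue east forever.

Take $T$ large enough that the repetition changes no letter read by the path, and read vertical coordinates modulo $T$. Apply $\iota$ to the parts of the path outside $I$. A visit to $I$ that does not cross $I$ is translated together with the side from which it came.

Consider a visit that crosses $I$. Among its first visits to the $s+1$ columns, two occur in the same state. The segment between them advances $e$ columns in the direction of the crossing, where $1\le e\le s$. Repeat this segment $M/e$ additional times.

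The resulting visit stays in the widened blank strip and crosses it. Its additional vertical displacement is a multiple of $M/e$, and hence of $T$. So the pieces fit together modulo $T$, and they lift to the required path. ∎

By symmetry, the same lemma holds for $b$-traps, with rows in place of columns.

### 5.2 Where Eve can go from a losing start

Call a nonzero integer vector *short* if its norm is at most $s$. Call a line through the origin *critical* if it contains a short vector. There are finitely many critical lines, and they include both axes.

The next lemma refines the analysis of cycle directions that [HP] use for the sunny-side-up subshift.

**Lemma 13.** Let $A$ be a $\Sigma_n$ automaton with at most $s$ states. There is $z=(z_1,z_2)\in\mathbb Z^2$, with $|z_1|,|z_2|>2r+2s$, that has the following property.

Let $x$ be blank outside the two *boxes* $[-r,r]^2$ and $z+[-r,r]^2$, and suppose that Eve loses from $(p,q_0)$. Let $\Phi$ be the set of cells visited by top-level paths from $(p,q_0)$. Then $\Phi$ is finite, and at least one of the following holds:

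1. every cell of $\Phi$ is at distance less than $s$ from $p$;
2. $\Phi$ misses the vertical strip $[-r,r]\times\mathbb Z$;
3. $\Phi$ misses the horizontal strip $\mathbb Z\times[z_2-r,z_2+r]$.

In particular, $\Phi$ misses one of the two boxes.

*Proof.* Since Eve loses, there is no infinite top-level path from $(p,q_0)$. So $\Phi$ is finite by König's lemma.

Let $G$ be the graph of top-level states and their moves on the blank letter. By erasing loops, every walk in $G$ decomposes into simple cycles and a simple path of length less than $s$. Let $\mathcal V$ be the set of displacements of the simple cycles reachable from $q_0$ in $G$. Two nonzero vectors have the same *direction* if one is a positive multiple of the other.

**Choice of $z$.** Put $\rho=r+2s$. Choose an integer $R\ge\rho+2s$ with the following property: two rays from a common point, in different short directions, cannot both pass within $\rho$ of a point at distance more than $R$ from their origin. This is possible because there are finitely many short directions.

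Choose an integer vector $z^0$ on no critical line, subject to these conditions.

- If the nonzero vectors of $\mathcal V$ have exactly one direction $v$, require $z^0_1v_1\le0\le z^0_2v_2$.
- If they have exactly two directions $v,v'$, require $z^0$ to lie outside
$$\Gamma=\{\pm(\lambda v-\mu v'):\lambda,\mu\ge0\}.$$

The set $\Gamma$ is a closed double cone or a line, and it is not the whole plane. So $z^0$ exists. Let $z$ be a positive integer multiple of $z^0$ at distance more than $2R$ from every critical line, and also from $\Gamma$ when $\Gamma$ is defined. Call $0$ and $z$ the *centres*.

**Step 1.** *A top-level path from $(p,q_0)$ that comes within $R$ of a centre stays within $R+s$ of that centre afterwards.*

Suppose not, and stop the path when it first reaches distance $R+s$ after being within $R$. By symmetry, assume that the centre is $0$ and that the first coordinate reaches $R+s$.

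After its last visit to column $R$, the stopped path reads only blanks and advances $s$ columns. Its decomposition therefore contains a simple cycle with positive horizontal displacement. Repeat that cycle forever, starting from an occurrence of one of its states on this part of the path.

The first coordinate stays at least $R-s>r$, so the new path misses the first box. It stays within $R+2s$ of a critical line, so it also misses the second box. This is an infinite top-level path, a contradiction.

If $p$ is within $R$ of a centre, Step 1 gives conclusion 2 or 3. Assume from now on that $p$ is farther than $R$ from both centres.

**Step 2.** *The set $\mathcal V$ does not contain $0$, and it has at most one direction.*

For $v\in\mathcal V$, follow a simple path from $q_0$ to a corresponding cycle, and repeat the cycle forever. This walk stays within $2s$ of the ray $p+\mathbb R_{\ge0}v$. It must meet a box, so the ray passes within $\rho$ of a centre. Hence $v\ne0$.

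By the choice of $R$, different directions must use different centres. So there are at most two directions. If there were two, $z$ would be within $2\rho$ of $\Gamma$, contrary to its choice.

**Step 3.** If $\mathcal V$ is empty, all walks from $q_0$ in $G$ have length less than $s$. Since $p$ is farther than $s$ from the boxes, conclusion 1 holds.

Otherwise let $v\in\mathcal V$. Choose a centre $o$ and $t^*>0$ with $\|p+t^*v-o\|\le\rho$. Follow any top-level path from $(p,q_0)$ until it first comes within $R$ of $o$.

As long as the path has read only blanks, loop erasure places its $i$-th cell within $s$ of $p+t_iv$. Here $t_0=0$, the $t_i$ are nondecreasing, and $\|(t_{i+1}-t_i)v\|\le s$. Such cells are within $\rho+s$ of the line $o+\mathbb Rv$, so they miss the other box. By induction, this whole part of the path reads only blanks.

At the first index with $t_i\ge t^*$, the path is within $\rho+2s\le R$ of $o$. So before it comes within $R$ of $o$, it stays within $\rho+s$ of the backward ray $o-\mathbb R_{\ge0}v$. By Step 1, all of $\Phi$ lies within $R+s$ of that ray.

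If $o=0$, the condition $z_2v_2\ge0$ keeps the ray at distance at least $|z_2|>2R$ from row $z_2$. This gives conclusion 3. If $o=z$, the condition $z_1v_1\le0$ keeps the ray at distance at least $|z_1|>2R$ from column $0$. This gives conclusion 2. ∎

### 5.3 The separations

**Proposition 14.** $\Pi_2\not\subseteq\Sigma_2$.

*Proof.* Let $H^\pm(p)$ say that the first $a$ on the ray from $p$ in direction $\pm e_1$, if there is one, is free. Let $V^\pm(p)$ say the same for $b$ and the direction $\pm e_2$. These are $\Sigma_1$ predicates.

Let $Z$ be the subshift in which all four disjunctions $H^\pm(p)\vee V^\pm(p)$ hold at every cell. It is an intersection of four $\Sigma_1$ subshifts, so $Z\in\Pi_2$. Also $Z_a\cup Z_b\subseteq Z$.

Suppose $Z=L(A)$ for a $\Sigma_2$ automaton with $s$ states. Take $z$ from Lemma 13. Let $x$ consist of an $a$-trap at $0$ and a $b$-trap at $z$, on a blank background. One of the disjunctions fails at $(z_1,0)$. So Eve loses from some start $(p,q_0)$. Let $\Phi$ be as in Lemma 13.

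In each case of that lemma, $\Phi$ misses $s+1$ consecutive columns of the $a$-corridor or $s+1$ consecutive rows of the $b$-corridor. In case 1, this is because $\Phi$ lies in $2s-1$ consecutive columns, while the corridor has width $4s$. By symmetry, assume that $\Phi$ misses such a set $I$ of columns. Being connected, $\Phi$ lies on one side of $I$.

Eve has no infinite top-level path from $(p,q_0)$. She can enter level 1 at only finitely many positions, all in $\Phi$ by (N1). From each of them, Adam has a path to a dead end. Apply Lemma 12 to these paths, with one $T$ large enough for all of them and for all the cells of $\Phi$.

In $x^{(T)}$, Eve's top-level options from $(\iota p,q_0)$ are exactly the translates of her old options, and they all still lose. So $A$ rejects $x^{(T)}\in Z_a\subseteq Z$, a contradiction. ∎

**Proposition 15.** Some subshift in $\Sigma_2\cap\Pi_2$ is not the intersection of a $\Sigma_1$ subshift and a $\Pi_1$ subshift.

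*Proof.* Let $Z'=Z_a\cup\{x:x\text{ contains no }b\}$. It is defined by the $\Sigma_2$ predicate "this letter is not $a$, or it is free, or there is no $b$ anywhere". It is also defined by the $\Pi_2$ predicate "if this letter is $b$, then every $a$ is free".

Suppose $Z'=L(A)\cap L(B)$, where $A$ is $\Sigma_1$, $B$ is $\Pi_1$, and both have at most $s$ states. Take $z$ from Lemma 13 for $A$. Let $x\notin Z'$ consist of an $a$-trap at $0$ and a single $b$ at $z$.

If Eve loses from a start of $A$, the corresponding set $\Phi$ misses one box. Erasing that box gives a configuration of $Z'$ that $A$ still rejects.

If $B$ rejects $x$, then by (N2) a path leads from the start at the origin to a dead end. Lemma 12 gives a configuration of $Z_a$ that $B$ rejects. Both cases are impossible. ∎

**Proposition 16.** $\Delta_1\ne\Sigma_1\cap\Pi_1$.

*Proof.* Let $Z''$ forbid a $b$ strictly north-east of an $a$. It is in $\Pi_1$: from an $a$, Adam walks east and then north, looking for a $b$.

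It is also in $\Sigma_1$. From any cell, Eve chooses either to walk west forever, losing if she arrives at an $a$, or to walk north forever, losing if she arrives at a $b$. She loses from some start exactly when there is a forbidden pair.

The lower bound follows the argument of [ST] for sparse subshifts. Suppose a deterministic automaton with $s$ states defines $Z''$. On a blank background, put an $a$ at $0$ and a $b$ at a point $z$ with positive coordinates, at distance more than $s+1$ from every critical line.

A deterministic walk on blanks uses at most one simple cycle of states. Its displacement is therefore within $s$ of a critical line. Hence no run visits both $0$ and $z$. Take a rejecting run and erase a letter that it misses. This gives a rejected configuration of $Z''$, a contradiction. ∎

## 6. Proofs of the theorems

**Theorem 1(a).** For $n\ge2$, Propositions 7 and 10 give $Y_{n-1}\in\Sigma_n\setminus\Pi_n$. For $n\ge3$, Propositions 7 and 11 give $X_{n-2,n-2}\in\Pi_n\setminus\Sigma_n$. Proposition 14 gives $\Pi_2\not\subseteq\Sigma_2$.

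The case $n=1$ is due to [HP], and it also follows from Section 5. Lemma 12 gives $Z_a\notin\Pi_1$. Lemma 13 shows that the $\Pi_1$ subshift "$a$ and $b$ do not both occur" is not in $\Sigma_1$.

**Theorem 1(b).** Level 1 is Proposition 16. By Lemma 3, level 2 follows from Proposition 15, and all higher levels follow from Propositions 7(3) and 11(2).

**Theorem 1(c).** Take $U\in\Sigma_n\setminus\Pi_n$ and $U'\in\Pi_n\setminus\Sigma_n$ over disjoint alphabets. Then $U\cup U'\in\Delta_{n+1}$. Indeed, the starting letter selects the appropriate automaton, which first checks that the right and upper neighbours belong to the same alphabet.

Restricting an automaton for $U\cup U'$ to either alphabet gives an automaton of the same type for $U$ or for $U'$. Hence $U\cup U'\notin\Sigma_n\cup\Pi_n$.

**Theorem 1(d).** By Propositions 7 and 10, the subshift $Y_\infty$ is in $\mathrm{Alt}$ but in no $\Pi_n$. Hence it is in no $\Sigma_n$. ∎

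**Theorem 2.** The first statement is Proposition 4. For the second, take $X_{n-1,n-1}$ and apply Propositions 7(2) and 11(1) with $n+1$ in place of $n$. ∎
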